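\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Global solutions for the 1-dimensional Zakharov system with wave data below $H^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Zakharov system on the line is globally well-posed in $H^s\times H^{s-1}$ for $1/4\le s<1$, and more generally in $H^s\times H^l$ for $|l+1/2|\le s\le l+1$, $l<0$. This goes below the threshold $l=-1/2$ of the contraction method. The value $s=1/4$ is sharp in the following sense. For $0<s<1/4$ global solutions in $H^s\times H^{s-1}$ still exist, but they do not depend H\"older continuously on the data, even with an arbitrary loss of derivatives.
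\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
We study the initial value problem
\begin{gather}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\label{Z0}\\
u(0)=u_0,\qquad n(0)=n_0,\qquad n_t(0)=n_1\nonumber
\end{gather}
on the real line, with $u$ complex and $n$ real. This is Zakharov's model \cite{Z} for the coupling of Langmuir waves and ion sound in a plasma. We say that the data belong to $H^s\times H^l$ if $u_0\in H^s$ and $n_0,\,|\partial_x|^{-1}n_1\in H^l$.

Our main result, Theorem \ref{main}, is global well-posedness in $H^s\times H^l$ for
\begin{equation}\label{range}
|l+\tfrac12|\le s\le l+1,\qquad l<0 .
\end{equation}
On the line $l=s-1$, which passes through the energy space, this is the range $1/4\le s<1$. As in \cite{KV}, well-posedness means that the flow of smooth solutions extends continuously. The extension solves the system, and on bounded sets it is Lipschitz continuous for the distance of $L^2\times H^{-1/2}$.

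The condition $s+l\ge-1/2$ in (\ref{range}) is the exact threshold for estimates of this kind. If $s\ge0$, $l\ge-1$ and $s+l<-1/2$, then on no ball about the origin of $H^s\times H^l$ is the flow H\"older continuous from $H^k$ to $H^{-k}$, however large $k$ is (Theorem \ref{sharp}). Global solutions nevertheless exist in $H^s\times H^{s-1}$ for $0<s<1/4$ (Theorem \ref{exist}). We do not decide whether these are unique, or whether they depend continuously on the data with a modulus worse than every power.

Local well-posedness was obtained by Ginibre, Tsutsumi and Velo \cite{GTV} for $l\ge-1/2$, $-1/2<s-l\le1$, $2s\ge l+1/2$. Sanwal \cite{Sa} widened this strip, with $l>-1/2$. Global solutions of infinite energy were constructed by Pecher, first for $s>9/10$, $l=0$ \cite{P1}, and then by the I-method for $l=s-1$, $s>5/6$ \cite{P2}. Colliander, Holmer and Tzirakis \cite{CHT} used only the conservation of mass and reached $L^2\times H^{-1/2}$, the corner of the local theory. Our bound on the growth in time is exponential, like theirs. For $s>5/6$ the polynomial bound of \cite{P2} is better.

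As far as we know, no well-posedness result in $H^s\times H^l$, local or global, was available for $l<-1/2$. Holmer \cite{H} showed that the flow is not $C^2$ there, so the usual contraction argument cannot work. The norm inflation results of Grube \cite{Gr} leave open a bounded region below $l=-1/2$, and the new part of (\ref{range}) lies in it. Rougher wave data were treated locally in \cite{P3}, in Fourier--Lebesgue spaces which do not contain $H^l$.

Put $\alpha=l+1$. If $\alpha<1/2$, a wave in $H^l$ can confine a Schr\"odinger wave of frequency $N$ to an interval of length about $N^{2\alpha}$. Local smoothing can then gain at most $\alpha$ derivatives, instead of $1/2$. We prove that it does gain $\alpha$ derivatives. Differences of solutions can be estimated when $u$ has half a derivative in the smoothing norm, that is, when $s+\alpha\ge1/2$. Otherwise a confined wave decays into a second confined wave and a sound wave at a rate of about $N^{1/2-s-\alpha}$. This is the parametric decay instability of plasma physics.

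Several ideas are borrowed. Our smoothing estimate is a form of the method of frequency dependent time scales \cite{KT}, \cite{IKT}. Frequency envelopes come from \cite{T}. The additive control of $n$ by the mass is the idea of \cite{CHT}. Potentials defined by their own Pr\"ufer angles are used in spectral theory, see \cite{K}. The use of approximate solutions of high order to prove instability follows Grenier \cite{G}, and our notion of ill-posedness is close to that of M\'etivier \cite{M}.

Section 1 contains the bilinear estimates. Section 2 treats the linear Schr\"odinger equation with a rough moving potential. Section 3 gives the estimates for one time step, and Section 4 iterates them. Section 5 proves the instability. In the rest of this section we reduce the system and introduce the function spaces.

With $n_\pm=\frac12(n\mp\partial_x^{-1}n_t)$, so that $n=n_++n_-$, the system becomes
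\begin{equation}\label{Z1}
iu_t+u_{xx}=nu,\qquad(\partial_t\pm\partial_x)n_\pm=\mp\tfrac12(|u|^2)_x .
\end{equation}
We write $U=(u,n_+,n_-)$ and $\cH^{s,l}=H^s\times H^l\times H^l$, with real $n_\pm$. We use the classical fact that data in $H^\infty=\bigcap_kH^k$ give a unique solution in $C^\infty(\R,H^\infty)$, see \cite{SS}. Such solutions are called smooth. They conserve the $L^2$ norm of $u$. The symmetry $(u,n_+,n_-)(t)\mapsto(\bar u,n_-,n_+)(-t)$ reverses time.

Let $\kappa\ge8$ be dyadic, $c=1/\kappa$ and $\cL=i\partial_t+\partial_x^2$. The functions $u^\kappa=c^{1/2}u(c^2t,cx)$ and $n_\pm^\kappa=c^2n_\pm(c^2t,cx)$ solve
\begin{equation}\label{Z2}
\cL u=nu,\qquad(\partial_t\pm c\,\partial_x)n_\pm=\mp\tfrac12c^2(|u|^2)_x .
\end{equation}
For $s\ge0$ and $-1<l<0$ the norms at corresponding times satisfy
\begin{equation}\label{scal}
c^s\|u\|_{H^s}\le\|u^\kappa\|_{H^s}\le\|u\|_{H^s},\qquad
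c^{3/2}\|n_\pm\|_{H^l}\le\|n_\pm^\kappa\|_{H^l}\le c^{1/2}\|n_\pm\|_{H^l}.
\end{equation}
Implicit constants may depend on the exponents, but never on $c$.

We denote by $\|\cdot\|$ the $L^2$ norm, in $x$ for functions of $x$ and in $(t,x)$ for functions of $(t,x)$. Further $\la f,h\ra=\int f\bar h\,dx$ and $\|f\|_{\infty,2}=\|f\|_{L^\infty_tL^2_x}$. In Sections 1 to 4 the numbers $\lambda,\mu,N\ge1$ are dyadic. Fix an even $\chi\in C_0^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and define the Fourier multipliers
$$P_{\le\lambda}=\chi(\xi^2/\lambda^2),\qquad Q_{\le\lambda}=\chi(\tau/\lambda^2),\qquad\Pi_{\le\lambda}=Q_{\le\lambda}P_{\le8\lambda}.$$
Put $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$, and define $Q_\lambda$, $\Pi_\lambda$ likewise. Then $\Pi_\lambda=A_\lambda+B_\lambda$, where $A_1=\Pi_1$, $B_1=0$ and
$$A_\lambda=Q_\lambda P_{\le4\lambda},\qquad B_\lambda=Q_{\le\lambda}P_{8\lambda}\qquad(\lambda\ge2).$$
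The symbols of $A_\lambda$, $B_\lambda$ and $\Pi_{\le\lambda}$ are supported in $\Sigma_\lambda=\{|\tau|\le2\lambda^2,\ |\xi|\le12\lambda\}$. For $\lambda\ge2$ we have $|\tau|\ge\lambda^2/4$ on the support of $A_\lambda$, and $|\tau+\xi^2|\ge14\lambda^2$ on that of $B_\lambda$.

The basic norms are taken along the sound rays:
$$\|f\|_Z=\max_\pm\sup_y\|f(t,y\pm ct)\|_{L^2_t},\qquad\|g\|_{Y_\pm}=\|\sup_t|g(t,y\pm ct)|\,\|_{L^2_y}.$$
Let $Y=Y_++Y_-$. These norms are translation invariant, so the above multipliers are uniformly bounded in them. Clearly
\begin{equation}\label{YZ}
\|gf\|\le\|g\|_Y\|f\|_Z,\qquad\|g\|_{\infty,2}\le\|g\|_Y,\qquad\|g(\cdot+r,\cdot)-g\|_Y\le|r|\,\|g_t\|_Y .
\end{equation}
If $\hat f$ is supported in $\Sigma_\lambda$, Bernstein's inequality gives
\begin{equation}\label{Bern}
\|f\|_Z\lesssim\lambda^{1/2}\|f\|,\qquad\|f\|_{L^\infty}\lesssim\lambda^{1/2}\|f\|_{\infty,2},\qquad\|f\|_{\infty,2}\lesssim\lambda\|f\|.
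\end{equation}
For $0<\alpha<1$ we set
\begin{align*}
[g]_\alpha&=\sup_N\big(N^{\alpha-1}\|P_{\le N}g\|_Y+N^{\alpha-2}\|P_{\le N}g_t\|_Y\big),\\
\|f\|_S&=\|f\|+\|f\|_{\infty,2}+\|f\|_Z+\sup_\lambda\lambda\|B_\lambda f\|,\\
\|F\|_{\cN_\alpha}&=\sup_\mu\mu^{\alpha-1}\|\Pi_{\le\mu}F\|.
\end{align*}
For a pair $g_\pm$ let $\|g\|_{W^l}=\sum_\pm(\sum_NN^{2l}\|P_Ng_\pm\|_{Y_\pm}^2)^{1/2}$. For free waves $g_\pm(0,x\mp ct)$ this is comparable to $\sum_\pm\|g_\pm(0)\|_{H^l}$. If $-1<l<0$ and $g=g_++g_-$ satisfies $g_t=-c\,\partial_x(g_+-g_-)$, then
\begin{equation}\label{W}
[g]_{l+1}+\sup_t\|g_\pm(t)\|_{H^l}\lesssim\|g\|_{W^l}.
\end{equation}
The wave part of a solution of (\ref{Z2}) satisfies this identity, because the two source terms cancel.

\section{Bilinear estimates}
In this section $0<\alpha<1$, $f,h\in L^2(\R^2)$, and $g$ is real and bounded.

\begin{lemma}\label{smooth}
For $0\le\theta\le1/2$,
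$$\|A_\lambda f\|_Z\lesssim\lambda^{-\theta}\|A_\lambda f\|+\lambda^{\theta-1}\|A_\lambda\cL f\|,\qquad\|B_\lambda f\|\lesssim\lambda^{-2}\|B_\lambda\cL f\|.$$
\end{lemma}
{\bf Proof:} The second estimate is clear from the support of $B_\lambda$. For $\lambda=1$ the first one follows from (\ref{Bern}). Let $\lambda\ge2$ and $\Lambda=\lambda^{1-2\theta}$. Along the rays $x=y\pm ct$ the variable dual to $t$ is $\tau'=\tau\pm c\xi$. Fix $\tau'$ and consider $\sigma=\tau+\xi^2=\tau'\mp c\xi+\xi^2$ on the support of $A_\lambda$. If $|\xi|\le\lambda/4$, then $|\sigma|\gtrsim\lambda^2$. Otherwise $|\partial_\xi\sigma|\gtrsim\lambda$. Hence
$$\int(1+\sigma^2/\Lambda^2)^{-1}d\xi\lesssim\Lambda/\lambda=\lambda^{-2\theta},$$
the integral being taken over this support. Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $\xi$ give $\|A_\lambda f\|_Z\lesssim\lambda^{-\theta}(\|A_\lambda f\|+\Lambda^{-1}\|A_\lambda\cL f\|)$.

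\medskip
Interactions of very different frequencies are nonresonant.

\begin{lemma}\label{off}
Let $\lambda\ge8$, let $\hat h$ be supported in $\Sigma_{\lambda/8}$, and let $I$ be an interval. Then
\begin{align*}
\Big|\int_I\la gB_\lambda f,h\ra dt\Big|&\lesssim\lambda^{1-\alpha}[g]_\alpha\|B_\lambda f\|\,\|h\|_Z,\\
\Big|\int_I\la gA_\lambda f,h\ra dt\Big|&\lesssim\lambda^{-\alpha}[g]_\alpha\big(\|A_\lambda f\|\,\|h\|_Z+\|f\|_{\infty,2}\|h\|_{\infty,2}\big).
\end{align*}
The last term can be omitted if $I=\R$.
\end{lemma}
{\bf Proof:} We may replace $g$ by $P_{\le16\lambda}g$. The first estimate then follows from (\ref{YZ}). For the second one write $P_{\le16\lambda}g=g_1+g_2$ with $g_1=Q_{\le\lambda/4}P_{\le16\lambda}g$. By (\ref{YZ}),
$$\|g_2\|_Y\lesssim\lambda^{-2}\|P_{\le16\lambda}g_t\|_Y\lesssim\lambda^{-\alpha}[g]_\alpha,$$
which handles $g_2$. The function $t\mapsto\la g_1A_\lambda f,h\ra$ has only frequencies $|\tau|\ge(\frac14-\frac18-\frac1{32})\lambda^2$. So its integral over $\R$ vanishes, and its integral over $I$ is at most $C\lambda^{-2}$ times its supremum. By (\ref{YZ}) and (\ref{Bern}) the supremum is at most $C\lambda^{3/2-\alpha}[g]_\alpha\|f\|_{\infty,2}\|h\|_{\infty,2}$.

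\medskip
Summing over $\lambda$ we obtain, if $\hat h$ is supported in $\Sigma_\mu$,
\begin{align}
\Big|\int_\R\la g(f-\Pi_{\le4\mu}f),h\ra dt\Big|&\lesssim[g]_\alpha\|h\|_Z\sum_{\lambda\ge8\mu}\lambda^{-\alpha}\big(\|A_\lambda f\|+\lambda\|B_\lambda f\|\big)\nonumber\\
&\lesssim\mu^{-\alpha}[g]_\alpha\|f\|_S\|h\|_Z .\label{hl}
\end{align}

\begin{lemma}\label{prod}
For every interval $I$,
\begin{gather}
\|f\|_S\lesssim\|f\|+\|f\|_{\infty,2}+\|\cL f\|_{\cN_\alpha},\qquad\|gf\|_{\cN_\alpha}\lesssim[g]_\alpha\|f\|_S,\label{SN}\\
\Big|\int_I\la gf,h\ra dt\Big|\lesssim[g]_\alpha\Big(\|f\|_S\|h\|_S+\sum_{\lambda/4\le\mu\le4\lambda}\lambda^{1-\alpha}\|\Pi_\lambda f\|_Z\|\Pi_\mu h\|\Big).\label{tri}
\end{gather}
\end{lemma}
{\bf Proof:} Lemma \ref{smooth} with $\theta=\alpha/2$ gives
$$\|A_\lambda f\|_Z+\lambda\|B_\lambda f\|\lesssim\lambda^{-\alpha/2}(\|f\|+\|\cL f\|_{\cN_\alpha}).$$
Together with (\ref{Bern}) this proves the first estimate. Next,
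$$\|\Pi_{\le\mu}(g\Pi_{\le4\mu}f)\|\le\|P_{\le64\mu}g\|_Y\|\Pi_{\le4\mu}f\|_Z\lesssim\mu^{1-\alpha}[g]_\alpha\|f\|_S,$$
while (\ref{hl}), (\ref{Bern}) and duality give
\begin{equation}\label{hl2}
\|\Pi_{\le\mu}(g(f-\Pi_{\le4\mu}f))\|\lesssim\mu^{1/2-\alpha}[g]_\alpha\|f\|_S .
\end{equation}
This proves the second estimate. For (\ref{tri}), apply Lemma \ref{off} to $\la g\Pi_\lambda f,\Pi_{\le\lambda/8}h\ra$ and to $\la g\Pi_\lambda h,\Pi_{\le\lambda/8}f\ra$, and sum over $\lambda\ge8$. In the remaining terms replace $g$ by $P_{\le64\lambda}g$ and use (\ref{YZ}).

\begin{lemma}\label{wave}
Let $(\partial_t\pm c\,\partial_x)w_\pm=1_{[0,T]}(t)\,\partial_x(f\bar h)$ and $w_\pm(0)=0$. Then, uniformly in $T$,
\begin{align}
\|P_Nw_\pm\|_{Y_\pm}&\lesssim N\sum_{\lambda\gtrsim N}\big(\|\Pi_\lambda f\|_Z\|h\|+\|\Pi_\lambda h\|_Z\|f\|\big),\label{w1}\\
\|w\|_{W^{-1/2}}&\lesssim\Big(\|f\|_S+\Big(\sum_\lambda\lambda\|\Pi_\lambda f\|_Z^2\Big)^{1/2}\Big)\|h\|_S .\label{w2}
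\end{align}
\end{lemma}
{\bf Proof:} For a function $G$ let $J_\pm G$ be the solution of $(\partial_t\pm c\,\partial_x)J_\pm G=1_{[0,T]}G$ with zero data. It is an integral of $G$ along a ray, so $\|J_\pm(f\bar h)\|_{Y_\pm}\le\|f\|_Z\|h\|$, and the same holds with $f$ and $h$ exchanged. Decompose
$$f\bar h=\sum_\lambda\Pi_\lambda f\,\overline{\Pi_{\le4\lambda}h}+\sum_{\lambda\ge8}\Pi_{\le\lambda/8}f\,\overline{\Pi_\lambda h}.$$
Only $\lambda\gtrsim N$ contributes to $P_Nw_\pm$, and (\ref{w1}) follows.

For (\ref{w2}) we treat the first sum in the same way. In the second sum the part with $B_\lambda h$ contributes at most $C\lambda^{-1}\|f\|_S\|h\|_S$ to $\|J_\pm(f\bar h)\|_{Y_\pm}$. The Fourier transform of $G=\Pi_{\le\lambda/8}f\,\overline{A_\lambda h}$ is supported in $|\tau\pm c\xi|\ge\lambda^2/10$, because $c\le1/8$. Every integral of $G$ along a segment of a ray is therefore at most $C\lambda^{-1}$ times the $L^2$ norm of $G$ on that ray. By (\ref{Bern}),
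$$\|J_\pm G\|_{Y_\pm}\lesssim\lambda^{-1}\|G\|\lesssim\lambda^{-1/2}\|f\|_{\infty,2}\|A_\lambda h\|.$$
Altogether
\begin{multline*}
N^{-1/2}\|P_Nw_\pm\|_{Y_\pm}\lesssim\sum_{\lambda\gtrsim N}(N/\lambda)^{1/2}\big(\lambda^{1/2}\|\Pi_\lambda f\|_Z\|h\|\\
+\lambda^{-1/2}\|f\|_S\|h\|_S+\|f\|_S\|A_\lambda h\|\big).
\end{multline*}
Schur's test gives (\ref{w2}).

\section{Estimates for the linear Schr\"odinger equation}
Let $b(t)$ be smooth and odd, with $b=0$ on $[0,1]$, $0\le b\le1$ on $[1,2]$ and $b=1$ on $[2,\infty)$. Put $\omega(t)=\exp(-\int_0^tb)$. A solution of $\cL\phi+ib\phi=G$ satisfies
\begin{equation}\label{en}
\|\phi(t)\|^2+2\int_0^tb\|\phi(t')\|^2dt'=\|\phi(0)\|^2+2\Im\int_0^t\la G,\phi\ra dt'.
\end{equation}
The integral on the left is nonnegative for both signs of $t$. So the supremum of the right side controls $\|\phi\|_{\infty,2}^2+\|\phi\|^2$.

Let $n$ be real, and let $n$ and $n_t$ be bounded and continuous on $\R$ with values in every $H^k$. Let $\cL u=nu$ and $u(0)=u_0\in H^\infty$, with $M=\|u_0\|>0$. Then $\psi=\omega u$ solves $\cL\psi+ib\psi=n\psi$. The Sobolev norms of $u$, $u_t$, $u_{tt}$ grow at most polynomially. Hence $\|\psi\|_S<\infty$ and $\|A_\lambda\psi\|_Z=O(\lambda^{-3})$, with constants that will play no role.

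For $0<\alpha<1$ put $\theta=\min(\alpha,\frac12)$, $\epsilon=\frac12\min(\alpha,1-\alpha)$ and
\begin{gather*}
e_\lambda=M\lambda^{-\alpha-\epsilon},\qquad d_\lambda=e_\lambda+\sum_\mu\min\big((\lambda/\mu)^{\alpha/2},(\mu/\lambda)^2\big)\|P_\mu u_0\|,\\
\zeta_\lambda=\lambda^{-\theta}d_\lambda+M\lambda^{-1/2-\alpha}.
\end{gather*}
We have $\frac14d_\lambda\le d_{2\lambda}\le2^{\alpha/2}d_\lambda$. Since $\epsilon\le\theta/2\le1/4$, and by Schur's test,
\begin{equation}\label{env}
M\lambda^{-\alpha}\zeta_\lambda\le2e_\lambda d_\lambda,\qquad\|\lambda^sd_\lambda\|_{\ell^2}\lesssim\|u_0\|_{H^s}\quad(0\le s\le\alpha).
\end{equation}

\begin{prop}\label{lin}
There is $\beta=\beta(\alpha)\in(0,1]$ such that $[n]_\alpha\le\beta$ implies
\begin{gather}
\|\psi\|_S\lesssim M,\qquad\|\Pi_\lambda\psi\|\lesssim d_\lambda,\qquad\|\Pi_\lambda\psi\|_Z\lesssim\zeta_\lambda,\label{lin1}\\
\|P_\lambda u(t)\|\le\|P_\lambda u_0\|+C(e_\lambda d_\lambda)^{1/2}\qquad(|t|\le1).\label{lin2}
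\end{gather}
\end{prop}
{\bf Proof:} {\bf Step 1:} Elliptic estimates. Conservation of mass and (\ref{SN}) give $\|\psi\|_S\lesssim M+\beta\|\psi\|_S$. For small $\beta$ we get $\|\psi\|_S+\|\cL\psi\|_{\cN_\alpha}\lesssim M$. Consequently
\begin{equation}\label{ell}
\|R\psi\|\lesssim M\lambda^{-1-\alpha}
\end{equation}
for every multiplier $R$ with bounded symbol supported in $\Sigma_{4\lambda}\cap\{|\tau+\xi^2|\ge\lambda^2\}$. This applies to $R=B_\lambda$, so that also $\|B_\lambda\psi\|_Z\lesssim M\lambda^{-1/2-\alpha}$.

\medskip
{\bf Step 2:} Comparison of $A_\lambda$ and $P_\lambda$. We have
$$\|\Pi_{\le\mu}\cL\psi\|_{\infty,2}\lesssim M\mu^{3/2-\alpha}.$$
Indeed, the contribution of $n\Pi_{\le4\mu}\psi$ is at most $C\|P_{\le64\mu}n\|_{\infty,2}\|\Pi_{\le4\mu}\psi\|_{L^\infty}$. For the rest of $n\psi$ use (\ref{hl2}) and (\ref{Bern}), and $b\psi$ contributes $O(M)$. For $\lambda\ge2$ write
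$$A_\lambda-P_\lambda=(A_\lambda-P_\lambda Q_{\le4\lambda})-\sum_{\mu\ge8\lambda}P_\lambda Q_\mu P_{\le\mu/4}.$$
The symbol of the bracket vanishes on $\tau=-\xi^2$, and that of $Q_\mu P_{\le\mu/4}$ vanishes near this parabola. So these operators equal $\lambda^{-2}R_\lambda\Pi_{\le8\lambda}\cL$ and $\mu^{-2}R'_\mu\Pi_{\le2\mu}\cL$, where the symbols of $R_\lambda$, $R'_\mu$ are parabolic dilates of fixed $C_0^\infty$ functions. It follows that
\begin{equation}\label{comp}
\|Q_\mu P_{\le\mu/4}\psi\|_{\infty,2}\lesssim M\mu^{-1/2-\alpha},\qquad\|(A_\lambda-P_\lambda)\psi\|_{\infty,2}\lesssim M\lambda^{-1/2-\alpha}.
\end{equation}

{\bf Step 3:} The energy estimate. Put $a_\lambda=\|A_\lambda\psi\|$ and $z_\lambda=\|A_\lambda\psi\|_Z$. For $\lambda\ge2$ the function $\phi=A_\lambda\psi$ solves
$$\cL\phi+ib\phi=A_\lambda(n\psi)-i[A_\lambda,b]\psi,\qquad\|[A_\lambda,b]\psi\|\lesssim M\lambda^{-2}.$$
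We claim that for every interval $I$
\begin{equation}\label{claim}
\Big|\Im\int_I\la A_\lambda(n\psi),\phi\ra dt\Big|\lesssim M\lambda^{-\alpha}z_\lambda .
\end{equation}
Let $\psi'=\Pi_{\le4\lambda}\psi$. The contribution of $\psi-\psi'$ is bounded by (\ref{hl}) with $h=A_\lambda(1_I\phi)$, since $\|h\|_Z\lesssim z_\lambda$. For $\psi'$ put $g=P_{\le64\lambda}n$ and $\phi'=P_{\le4\lambda}\phi$. Then
\begin{align*}
\la A_\lambda(n\psi'),\phi\ra={}&\la[Q_\lambda,g]\psi',\phi'\ra+\la g(Q_\lambda\psi'-\phi),\phi'\ra\\
&+\la g\phi,\phi'-\phi\ra+\la g\phi,\phi\ra .
\end{align*}
The last term is real. Writing $Q_\lambda$ as a convolution in $t$ and using (\ref{YZ}), we bound the integral of the first term by
$$C\lambda^{-2}\|g_t\|_Y\|\psi'\|\,\|\phi'\|_Z\lesssim M\lambda^{-\alpha}z_\lambda.$$
The functions $Q_\lambda\psi'-\phi$ and $\phi'-\phi$ have Fourier support in $|\tau|\le2\lambda^2$, $\xi^2\ge16\lambda^2$, and (\ref{ell}) applies to them. So the two middle terms contribute at most $C\|g\|_YM\lambda^{-1-\alpha}z_\lambda\lesssim M\lambda^{-2\alpha}z_\lambda$. This proves (\ref{claim}).

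Now (\ref{en}), (\ref{comp}) and $\alpha+\epsilon<1$ give
\begin{gather}
a_\lambda^2\lesssim d_\lambda^2+M\lambda^{-\alpha}z_\lambda,\label{a}\\
\|P_\lambda u(t)\|\le\|P_\lambda u_0\|+Ce_\lambda+C(M\lambda^{-\alpha}z_\lambda)^{1/2}\qquad(|t|\le1).\label{a2}
\end{gather}
Both estimates are trivial for $\lambda=1$.

\medskip
{\bf Step 4:} The smoothing estimate. Let $K=\sup_\lambda z_\lambda/\zeta_\lambda$, which is finite. By (\ref{a}) and (\ref{env}), $a_\lambda\lesssim(1+K)^{1/2}d_\lambda$. To estimate $A_\mu(n\psi)$ we split $\psi$ into the pieces $\Pi_\lambda\psi$ with $\lambda\le\mu/8$, with $\mu/4\le\lambda\le4\mu$, and with $\lambda\ge8\mu$. For the first part we use duality and Lemma \ref{off} with $I=\R$, for the second (\ref{YZ}), and for the third duality, (\ref{hl}) and (\ref{Bern}). With Step 1 this gives
\begin{align*}
\|A_\mu(n\psi)\|\lesssim{}&M\mu^{-\alpha}+\beta\mu^{1-\alpha}\sum_{\mu/4\le\lambda\le4\mu}(z_\lambda+M\lambda^{-1/2-\alpha})\\
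&+\mu^{1/2}\sum_{\lambda\ge8\mu}\lambda^{-\alpha}(a_\lambda+M\lambda^{-\alpha}).
\end{align*}
Moreover $\|A_\mu(b\psi)\|\lesssim a_\mu+M\mu^{-2}$. Insert these bounds in Lemma \ref{smooth}. As $\theta\le\alpha$, $\theta\le1/2$ and $\sum_{\lambda\ge\mu}\lambda^{-\alpha}d_\lambda\lesssim\mu^{-\alpha}d_\mu$, we obtain
$$z_\mu\lesssim\big((1+K)^{1/2}+\beta K\big)\zeta_\mu .$$
Hence $K\lesssim1$ if $\beta$ is small. The assertions follow from Step 1, (\ref{a}), (\ref{a2}) and (\ref{env}).

\section{Local estimates}
Let $-1<l<0$ and $\alpha=l+1$, with $\theta$ as before. Given a smooth solution of (\ref{Z2}) and $T\in[0,1]$, we modify it outside $[0,T]$. We continue $n_\pm$ as free waves, and we continue $u$ as the solution of $\cL u=nu$. The identity $n_t=-c\,\partial_x(n_+-n_-)$ persists, and $n$ has the regularity required in Section 2. Let $n^0_\pm$ be the free waves with data $n_\pm(0)$.

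\begin{prop}\label{loc}
There is $\beta'=\beta'(\alpha)>0$ with the following property. If
\begin{equation}\label{small}
\sum_\pm\|n_\pm(0)\|_{H^l}\le\beta',\qquad c^2\|u_0\|_{H^{\alpha-\theta}}^2\le\beta',
\end{equation}
then the modified solution with $T=1$ satisfies $[n]_\alpha\le\beta$, so that Proposition \ref{lin} applies to it, and
\begin{gather}
\|P_N(n_\pm-n^0_\pm)\|_{Y_\pm}\lesssim c^2MN\zeta_N,\label{loc1}\\
\|n-n^0\|_{W^l}\lesssim c^2M\|u_0\|_{H^{\alpha-\theta}}.\label{loc2}
\end{gather}
\end{prop}
{\bf Proof:} Suppose that $[n]_\alpha\le\beta$ for some $T\in[0,1]$. On $[0,T]$ we have $u=\psi$. Therefore (\ref{w1}) with $f=h=\psi$ and (\ref{lin1}) give (\ref{loc1}). Here $\sum_{\lambda\gtrsim N}\zeta_\lambda\lesssim\zeta_N$, because $\theta>\alpha/2$. Since
\begin{equation}\label{zeta}
N^{l+1}\zeta_N=N^{\alpha-\theta}d_N+MN^{-1/2},
\end{equation}
(\ref{loc2}) follows from (\ref{env}). By (\ref{W}) we get $[n]_\alpha\lesssim\beta'$, and so $[n]_\alpha\le\beta/2$ if $\beta'$ is small. This bound holds for $T=0$. The modified waves depend continuously on $T$ in $W^l$, so it holds up to $T=1$.

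\begin{prop}\label{diff}
Assume (\ref{range}). Let $U$, $\tilde U$ be smooth solutions of (\ref{Z2}) satisfying (\ref{small}). Let $\|u_0\|_{H^s},\|\tilde u_0\|_{H^s}\le R$, with $cR$ sufficiently small. Write $n_\pm-\tilde n_\pm=m_\pm+m_\pm^0$, where $m^0_\pm$ are any smooth real free waves, and put
$$\eta=\sum_\pm\|m_\pm^0(0)\|_{H^l},\qquad D(t)=\|u(t)-\tilde u(t)\|+\sum_\pm\|m_\pm(t)\|_{H^{-1/2}}.$$
Then $D(t)\le C(R)\,(D(0)+\eta^{1/2}+\eta)$ for $0\le t\le1$.
\end{prop}
{\bf Proof:} Modify both solutions with $T=1$, and let $f=\psi+\tilde\psi$, $h=\psi-\tilde\psi$. With $m=m_++m_-$ and $m^0=m^0_++m^0_-$ we have
\begin{gather*}
\cL h+ibh=\tfrac12(n+\tilde n)h+\tfrac12(m+m^0)f,\\
(\partial_t\pm c\,\partial_x)m_\pm=\mp\tfrac12c^21_{[0,1]}\,\partial_x\Re(f\bar h).
\end{gather*}
By (\ref{range}), $s\le\alpha$ and $s+\theta\ge1/2$. This is the only place where $s+l\ge-1/2$ is used. From (\ref{lin1}) and (\ref{env}) we get
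$$\|f\|_S+\|h\|_S+\big\|\lambda^{1/2}\|\Pi_\lambda f\|_Z\big\|_{\ell^2}+\big\|\lambda^{1/2-\alpha}\|\Pi_\lambda h\|\big\|_{\ell^2}\lesssim R .$$
Put $X=\|m\|_{W^{-1/2}}$. By (\ref{w2}),
$$X\lesssim D(0)+c^2R\|h\|_S .$$
By (\ref{W}), $[m]_{1/2}\lesssim X$ and $[m^0]_\alpha\lesssim\eta$. We apply (\ref{tri}) to $m$ with the exponent $1/2$, and to $m^0$ with the exponent $\alpha$. As $n+\tilde n$ is real, (\ref{en}) gives
$$\|h\|^2+\|h\|_{\infty,2}^2\lesssim D(0)^2+XR\|h\|_S+\eta R^2 .$$
The seminorm $[\,\cdot\,]_\theta$ is dominated by both $[\,\cdot\,]_\alpha$ and $[\,\cdot\,]_{1/2}$. So (\ref{SN}) with the exponent $\theta$ gives
$$\|h\|_S\lesssim\|h\|+\|h\|_{\infty,2}+\beta\|h\|_S+(X+\eta)R .$$
We may assume that $\beta$ was chosen so small that the third term can be absorbed. Combining the last three estimates we find
$$\|h\|_S\lesssim(1+R)D(0)+R(\eta^{1/2}+\eta)+c^2R^2\|h\|_S .$$
For small $cR$ this bounds $\|h\|_S$, and then $X$, as claimed.

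\section{The global existence result}
For rough solutions we define the product by $nu=\lim_{N\to\infty}(P_{\le N}n)u$. The existence of this limit in the sense of distributions is part of the following statements.

\begin{theorem}\label{main}
Let $|l+\frac12|\le s\le l+1$ and $l<0$. In particular one may take $l=s-1$ with $1/4\le s<1$. For every $T>0$ the map which assigns to smooth data the solution of (\ref{Z1}) has a unique continuous extension
$$\cH^{s,l}\to C^0([-T,T],\cH^{s,l}).$$
The functions $U$ so obtained solve (\ref{Z1}) in the sense of distributions, and $\|u(t)\|=\|u_0\|$. For data of norm at most $R$,
\begin{equation}\label{growth}
\|U(t)\|_{\cH^{s,l}}\le Ce^{C|t|},\qquad C=C(R).
\end{equation}
For two such solutions and $|t|\le T$,
\begin{align}
\|U(t)-\tilde U(t)\|_{\cH^{0,-1/2}}&\le C(R,T)\,\|U(0)-\tilde U(0)\|_{\cH^{0,-1/2}},\label{Lip}\\
\|U(t)-\tilde U(t)\|_{\cH^{0,l}}&\le C(R,T)\,\|U(0)-\tilde U(0)\|_{\cH^{0,l}}^{1/2}\qquad\text{if }l\le-\tfrac12.\label{Hol}
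\end{align}
\end{theorem}

\begin{theorem}\label{exist}
Let $-1<l\le-1/2$ and $0\le s\le l+1$. For all data in $\cH^{s,l}$ the system (\ref{Z1}) has a distributional solution in $C^0(\R,\cH^{s,l})$ which satisfies (\ref{growth}).
\end{theorem}
{\bf Proof of both theorems:} In either case $\alpha-\theta\le s\le\alpha$. We consider $t\ge0$ and begin with smooth solutions. A time interval of length $\kappa^{-2}$, which is a unit interval for (\ref{Z2}), is called a step.

\medskip
{\bf Step 1:} A priori bounds. Let first $\alpha\le1/2$, so that $\alpha-\theta=0$. Put $\nu_\kappa=\sum_\pm\|n_\pm^\kappa\|_{H^l}$. By (\ref{scal}) we can choose $\kappa=\kappa(R)$ such that $\kappa^{-2}M^2\ll\beta'$ and, initially, $\nu_\kappa\le\beta'/\sqrt2$. Free waves preserve the $H^l$ norm. So by (\ref{loc2}), $\nu_\kappa$ grows by at most $C\kappa^{-2}M^2$ during a step. It therefore stays below $\beta'$ for a time $\gtrsim M^{-2}$, independently of $\kappa$. After this time we double $\kappa$. As in (\ref{scal}) we have $\nu_{2\kappa}\le\nu_\kappa/\sqrt2$, and the argument can be repeated. This gives $\|n_\pm(t)\|_{H^l}\le C(R)e^{CM^2t}$.

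Given $T$, we can now fix $\kappa\le Ce^{CT}$ such that (\ref{small}) holds at all times in $[0,T]$. By (\ref{lin2}) and (\ref{env}), the quantity
$$X=\big\|\lambda^s\|P_\lambda u^\kappa(t)\|\big\|_{\ell^2}\sim\|u^\kappa(t)\|_{H^s}$$
grows by at most $C(MX)^{1/2}$ during a step. After $j$ steps it is $\lesssim R(1+j^2)$. There are at most $\kappa^2T+1$ steps, so (\ref{growth}) follows from (\ref{scal}).

Now let $\alpha>1/2$. The previous case bounds $U$ in $\cH^{\alpha-1/2,-1/2}$. Estimate (\ref{loc1}) for the exponent $1/2$ gives, on each step and in the rescaled variables,
$$N^l\|P_N(n_\pm-n^0_\pm)\|_{Y_\pm}\lesssim c^2M(N^{\alpha-1/2}d_N+MN^{\alpha-1}).$$
The $\ell^2$ norm of the right side is $\lesssim c^2M\|u^\kappa\|_{H^{\alpha-1/2}}$. Summing over the steps, we get an exponential bound for $n_\pm$ in $H^l$. So (\ref{small}) can again be arranged on $[0,T]$ with $\kappa\le Ce^{CT}$, and $u$ is bounded in $H^s$ as before.

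From now on we fix $R$ and $T$, and we take $\kappa$ so large that the smallness assumptions of Section 3 hold at all times in $[0,T]$.

\medskip
{\bf Step 2:} High frequencies. Call a bounded subset of $\cH^{s,l}$ tight if $(1-P_{\le N})U\to0$ in $\cH^{s,l}$, uniformly on it. If the data range over a tight set, the sequences $(\lambda^sd_\lambda)$ have uniformly small tails in $\ell^2$. By (\ref{lin2}), (\ref{loc1}) and (\ref{zeta}), the values of the solutions during one step form a tight set. By induction the same is true on $[0,T]$.

\medskip
{\bf Step 3:} Continuity. Assume (\ref{range}). We iterate Proposition \ref{diff} over the steps, keeping the same free waves $m^0_\pm$. The choice $m^0_\pm=0$ gives (\ref{Lip}). The choice $m_\pm^0(0)=n_\pm(0)-\tilde n_\pm(0)$ gives (\ref{Hol}).

Let a sequence of smooth data converge in $\cH^{s,l}$. By these estimates the solutions form a Cauchy sequence in $C^0([0,T],\cH^{0,l_*})$, where $l_*=\min(l,-1/2)$. A convergent sequence is tight, so by Step 2 the solutions converge in $C^0([0,T],\cH^{s,l})$. This gives the continuous extension. Conservation of mass and the estimates pass to the limit, for instance along the data $P_{\le N}U(0)$.

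\medskip
{\bf Step 4:} Compactness. In the situation of Theorem \ref{exist}, let $U_j$ be smooth solutions whose data converge in $\cH^{s,l}$. On each step and for $\lambda\ge4N$, the first estimate in (\ref{comp}) gives
$$\|P_{\le N}(1-Q_{\le\lambda})\psi_j\|_{\infty,2}\lesssim M\lambda^{-1/2-\alpha}.$$
So $P_{\le N}u_j$ is equicontinuous in $t$ with values in $L^2$. The same holds for $P_{\le N}n_{j,\pm}$, by the wave equations. By Step 2 the $U_j$ are equicontinuous with values in $\cH^{s,l}$. A subsequence converges weakly at every time to some $U\in C^0([0,T],\cH^{s,l})$. Moreover $u_j\to u$ in $C^0([0,T],L^2_{loc})$, and $P_{\le N}n_j\to P_{\le N}n$ locally uniformly. A diagonal argument removes the dependence on $T$.

\medskip
{\bf Step 5:} The equations. For the limits in Steps 3 and 4 we have $|u_j|^2\to|u|^2$, $(P_{\le N}n_j)u_j\to(P_{\le N}n)u$ and $n_ju_j=\cL u_j\to\cL u$ in the sense of distributions. On each step $[n_j-P_{\le N}n_j]_{\alpha/2}\lesssim N^{-\alpha/2}$. By (\ref{SN}),
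$$\|(n_j-P_{\le N}n_j)\psi_j\|_{\cN_{\alpha/2}}\lesssim MN^{-\alpha/2},$$
uniformly in $j$. Convergence in $\cN_{\alpha/2}$ implies convergence of distributions, and steps may begin at any time. Hence $\cL u=\lim_N(P_{\le N}n)u$. This completes the proof.

\section{Sharpness of the result}
\begin{theorem}\label{sharp}
Let $s\ge0$, $l\ge-1$ and $s+l<-1/2$. For every $K\ge2$ there are smooth solutions $U_N$, $\tilde U_N$ of (\ref{Z1}) and times $t_N>0$ such that, as $N\to\infty$,
$$t_N\to0,\qquad\|U_N(0)\|_{\cH^{s,l}}+\|\tilde U_N(0)\|_{\cH^{s,l}}\to0,$$
and for every $k\ge0$
$$\|U_N(0)-\tilde U_N(0)\|_{\cH^{k,k}}\lesssim N^{k+1-K},\qquad\|u_N(t_N)-\tilde u_N(t_N)\|_{H^{-k}}\gtrsim N^{-k-3}.$$
Consequently, for any $k,\vartheta,T,R,C>0$, the estimate
$$\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{H^{-k}}\le C\|U(0)-\tilde U(0)\|_{\cH^{k,k}}^\vartheta$$
fails for some smooth solutions whose data have norm at most $R$ in $\cH^{s,l}$.
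\end{theorem}

The notation of this section is independent of Sections 1 to 4. We move with the wave $n_+$ and put $y=x-t$, $u=e^{i(x/2-t/4)}\psi(t,y)$, $n_+=p(t,y)$, $n_-=q(t,y)$. Then (\ref{Z1}) becomes
\begin{equation}\label{Z3}
i\psi_t+\psi_{yy}=(p+q)\psi,\qquad p_t=-\tfrac12(|\psi|^2)_y,\qquad q_t-2q_y=\tfrac12(|\psi|^2)_y .
\end{equation}
Choose $\sigma>s$ and $\ell>2(l+1)$ with $2\sigma+\ell<1$, and set
$$a=N^{-\sigma},\qquad L=N^\ell,\qquad\gamma=a\Big(\frac N{12L}\Big)^{1/2},\qquad\delta=\max\Big(\frac1L,\frac{\gamma L}N\Big).$$
Then $\gamma$ grows and $\delta$ decays like a power of $N$. Let $T=(K-1)\gamma^{-1}\log N$. Fix an integer $J\ge1$, to be chosen later, and put
$$\Omega=4N,\qquad E_j=(N+1)^2-j\Omega,\qquad k_j=\sqrt{E_j}\qquad(|j|\le J).$$
Thus $k_0=N+1$ and $k_1=N-1$, which gives the resonance relation $\Omega=2(k_0+k_1)$. We always take $N$ large. Then $|k_i-k_j|\ge1$ for $i\ne j$. Constants may depend on $J$ and $K$ unless we say otherwise.

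We first construct the confining potential.

\begin{lemma}\label{mirror}
There is a real smooth $V$ with $|V^{(k)}|\lesssim N^{k+1}/L$ for all $k$, and $V=W'+O(L^{-2})$ for some $W=O(1/L)$, such that $H=-\partial_y^2+V$ has the following properties.

a) For $j=0,1$ there are real $\phi_j$ with $H\phi_j=E_j\phi_j$, $\|\phi_j\|=1$ and $|\phi_j^{(k)}|\lesssim N^kL^{-1/2}e^{-|y|/2L}$. Up to errors $O(L^{-1}e^{-|y|/2L})$,
$$L^{1/2}\phi_j=\sech(y/L)\sin k_jy,\qquad L^{1/2}\phi_j'/k_j=\sech(y/L)\cos k_jy .$$

b) For $|j|\le J$ there is a linear operator ${\cal G}_j$ with the following property. Let $|F|\le\la y/L\ra^{-m}$, where $\la y\ra=(1+y^2)^{1/2}$ and $m\ge0$, and let $\la F,\phi_j\ra=0$ if $j\in\{0,1\}$. Then $f={\cal G}_jF$ satisfies
$$(H-E_j)f=F,\qquad|f|+N^{-1}|f'|\le C_m(L/N)\la y/L\ra^{-m}.$$
\end{lemma}
{\bf Proof:} Let $g_j=L^{-1}\tanh(y/L)$ for $j=0,1$, and $g_j=L^{-1}$ otherwise. Solve the system
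$$\theta_j'=k_j-\frac V{k_j}\sin^2\theta_j,\qquad\theta_j(0)=0,\qquad V=-4\sum_{|i|\le J}k_ig_i\sin2\theta_i,$$
and define $R_j$ by $R_j'/R_j=\frac V{2k_j}\sin2\theta_j$, $R_j(0)=1$. Then $R_j\sin\theta_j$ solves $Hf=E_jf$, and its derivative is $k_jR_j\cos\theta_j$. We have $\theta_j'=k_j+O(1/L)$. Induction gives $|\theta_j^{(k)}|\lesssim N^k$ for $k\ge1$, $|R_j^{(k)}|\lesssim N^kR_j$, and the bounds for $V^{(k)}$. We can take $W=2\sum g_i\cos2\theta_i$.

Both $\theta_j'-k_j$ and $R_j'/R_j+g_j$ are linear combinations, with bounded coefficients, of terms $g_ie^{\pm{\rm i}\Theta}$. Here $\Theta$ is $2\theta_i$, $2\theta_i+2\theta_j$, or $2\theta_i-2\theta_j$ with $i\ne j$. In each case $\Theta'=\omega+O(1/L)$ with a constant $|\omega|\ge1$. So each term is the derivative of a function of size $O(1/L)$, plus $O(L^{-2})$. Therefore
$$\theta_j(y)=k_jy+O\Big(\frac{\la y/L\ra}L\Big),\qquad\log\frac{R_j(y')}{R_j(y)}=-\int_y^{y'}g_j+O\Big(\frac{\la(y-y')/L\ra}L\Big).$$
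This proves a), since $\int\sech^2(y/L)\sin^2(k_jy)\,dy=L+O(1)$.

For b) we drop the index $j$ and write $f=w\sin\theta+v\cos\theta$, $f'/k=w\cos\theta-v\sin\theta$. The equation $(H-k^2)f=F$ is equivalent to
$$(Rv)'=\frac{RF\sin\theta}k,\qquad\Big(\frac wR\Big)'=\frac{Vv\cos2\theta-F\cos\theta}{kR}.$$
We integrate the first equation from $+\infty$. If $j\notin\{0,1\}$, we integrate the second one from $-\infty$. In this case $R(y')/R(y)\lesssim e^{-|y-y'|/2L}$ whenever $y\le y'$. If $j\in\{0,1\}$, we integrate the second one from $0$. In that case the same bound holds whenever $y$ lies between $0$ and $y'$, and by orthogonality the first equation may equally be integrated from $-\infty$. In both cases we obtain $|v|\lesssim(L/N)\la y/L\ra^{-m}$. As $|V|\lesssim N/L$, the same bound follows for $w$.

\medskip
Next we construct approximate solutions $\psi=ae^{-iE_0t}\Psi$ on $[0,T]$. Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. Define $\cM=\cM_p+\cM_q$ by
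\begin{align*}
\cM_p\rho&=-\frac{a^2}2\int_0^t\chi_0(\gamma(t-h))\,\rho_y(t-h,y)\,dh,\\
\cM_q\rho&=\frac{a^2}2\int_0^t\chi_0(\gamma(t-h))\,\rho_y(t-h,y+2h)\,dh .
\end{align*}
For $t\ge1/\gamma$ the functions $p=V+\cM_p|\Psi|^2$ and $q=\cM_q|\Psi|^2$ solve the wave equations in (\ref{Z3}). The Schr\"odinger equation becomes
$$\cF(\Psi):=\gamma^{-1}(i\partial_t-H+E_0)\Psi-\cT(\Psi,\Psi,\Psi)=0,$$
where $\cT(\Psi_1,\Psi_2,\Psi_3)=\gamma^{-1}\Psi_1\cM(\Psi_2\overline{\Psi_3})$.

We work with polynomials in a complex parameter $\eta$ and its conjugate, and for the moment we discard all terms of degree greater than $J$. Let $\cS_r$ be the class of $N$-dependent polynomials
$$\Psi=\sum_{b+d\le J}\eta^b\bar\eta^d\,e^{i(b-d)\Omega t}\,\Psi_{bd}(t,y)$$
such that for all $i,k,m$ there is $C$ with
$$|\partial_t^i\partial_y^k\Psi_{bd}|\le C(\log N)^C\,\delta^rL^{-1/2}\gamma^iN^k\,e^{(b+d)\gamma t}\la y/L\ra^{-m}\qquad(0\le t\le T).$$
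Time derivatives of a coefficient of $\cM\rho$ fall on $\chi_0$ and on the corresponding coefficient of $\rho$. Moreover $\gamma^{-1}a^2TN/L\lesssim\log N$. Hence $\cT$ maps $\cS_{r_1}\times\cS_{r_2}\times\cS_{r_3}$ into $\cS_{r_1+r_2+r_3}$. The linearization of $\cF$ at $\phi_0\in\cS_0$ is
$$\cF'\Theta=\gamma^{-1}(i\partial_t-H+E_0)\Theta-\cT(\Theta,\phi_0,\phi_0)-\cT(\phi_0,\Theta,\phi_0)-\cT(\phi_0,\phi_0,\Theta),$$
and we have
\begin{equation}\label{newton}
\cF(\Psi+\Theta)-\cF(\Psi)-\cF'\Theta\in\cS_{r+1}\qquad\text{for }\Psi\in\phi_0+\cS_1,\ \Theta\in\cS_r,\ r\ge1 .
\end{equation}
Define $\cP:\cS_r\to\cS_r$ by $(\cP G)_{bd}=\la G_{bd},\phi_{b-d}\ra\phi_{b-d}$ if $b-d\in\{0,1\}$, and $(\cP G)_{bd}=0$ otherwise.

\begin{lemma}\label{reduced}
We have $\cF(\phi_0)\in\cS_0$ and $\cP\cF(\phi_0)\in\cS_1$. Let $\Theta=\cP\Theta\in\cS_r$, so that $\Theta_{bd}=z_{bd}(t)\phi_{b-d}$. Then $\cF'\Theta\in\cS_r$, and modulo $\cS_{r+1}$
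$$(\cP\cF'\Theta)_{bd}=\begin{cases}i\gamma^{-1}\dot z_{bd}\,\phi_0&(b=d),\\[1mm] i\gamma^{-1}\big(\dot z_{bd}-\gamma^2\int_0^t\chi_0(\gamma t')z_{bd}(t')\,dt'\big)\phi_1&(b=d+1).\end{cases}$$
\end{lemma}
{\bf Proof:} The inclusions in $\cS_0$ and $\cS_r$ follow from $H\phi_j=E_j\phi_j$. For $0\le h\le1$ put
$$\Gamma(f,g)(h)=\int(f'(y+2h)-f'(y))\,g(y)\,dy .$$
We use Lemma \ref{mirror} a), the value $\int\sech^4=4/3$, and the bound $\int\sech^4(y/L)e^{i\omega y}dy=O(1)$ for $|\omega|\ge1$. Up to errors $O(N/L^2)$ we find
\begin{gather*}
\Gamma(\phi_0^2,\phi_0^2)=-\frac{k_0}{3L}\sin4k_0h,\qquad\Gamma(\phi_0^2,\phi_1^2)=0,\\
\Gamma(\phi_0\phi_1,\phi_0\phi_1)=-\frac N{3L}\sin\Omega h .
\end{gather*}
The projections of the terms containing $\cT$ are built from integrals
$$\frac{a^2}{2\gamma}\int_0^te^{-ij\Omega h}\,\Gamma(h)\,\chi_0(\gamma(t-h))\,z(t-h)\,dh,$$
where $z$ is $1$, $z_{bd}$ or $\bar z_{bd}$. The first two kernels occur with $j=0$. The third occurs with $j=1$, only for $b=d+1$, and it comes from $\cT(\phi_0,\Theta,\phi_0)$. For $b=d+1$ the term $\cT(\phi_0,\phi_0,\Theta)$ does not contribute, because $\Theta_{db}=0$.

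The errors $O(N/L^2)$ gain a factor $1/L\le\delta$. A term that oscillates in $h$ with frequency $\gtrsim N$ gains a factor $\gamma/N\le\delta$ by integration by parts. The same holds for all time derivatives. Since $e^{-i\Omega h}\sin\Omega h=(1-e^{-2i\Omega h})/2i$, exactly one term remains, namely
$$\frac{ia^2N}{12L\gamma}\int_0^t\chi_0(\gamma t')z_{bd}(t')\,dt'=i\gamma\int_0^t\chi_0(\gamma t')z_{bd}(t')\,dt' .$$

\begin{lemma}\label{inverse}
For $G\in\cS_r$ there is $\Theta\in\cS_r$ with $\cF'\Theta-G\in\cS_{r+1}$. If $\cP G\in\cS_{r+1}$, we can take $\Theta\in\cS_{r+1}$. If $G$ is independent of $\eta$, so is $\Theta$.
\end{lemma}
{\bf Proof:} If $\cP G\in\cS_{r+1}$, put $\Theta_{bd}=-\gamma\,{\cal G}_{b-d}(G-\cP G)_{bd}$. By Lemma \ref{mirror} b) and $\gamma L/N\le\delta$ we have $\Theta\in\cS_{r+1}$. Higher derivatives in $y$ are bounded by means of the differential equation. The difference $\cF'\Theta-(G-\cP G)$ consists of the terms $i\gamma^{-1}\partial_t\Theta_{bd}$ and the terms containing $\cT$. All of them belong to $\cS_{r+1}$.

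In general we first choose $z_{bd}$, with $z_{bd}(0)=0$, such that the expressions in Lemma \ref{reduced} equal $(\cP G)_{bd}$. For $b=d+1$ this is a linear system for $z_{bd}$ and $\gamma\int_0^t\chi_0z_{bd}$ whose matrix has norm at most $\gamma$. Since $b+d\ge1$ in this case and $\gamma T\lesssim\log N$, Gronwall's inequality gives the required bounds. For $b=d$ they follow by integration. We obtain $\Theta_1\in\cS_r$ with $\cP(G-\cF'\Theta_1)\in\cS_{r+1}$, and apply the first case to $G-\cF'\Theta_1$.

\medskip\noindent
{\bf Proof of Theorem \ref{sharp}:} {\bf Step 1:} Approximate solutions. By Lemma \ref{reduced}, two applications of Lemma \ref{inverse} and (\ref{newton}), there is $\Psi^0\in\phi_0+\cS_1$, independent of $\eta$, with $\cF(\Psi^0)\in\cS_2$. Let
$$\ddot z=\gamma^2\chi_0(\gamma t)z,\qquad z(0)=1,\quad\dot z(0)=0 .$$
Then $z(t)\sim e^{\gamma t}$. The function $\Theta_*=\delta\eta\,z(t)e^{i\Omega t}\phi_1\in\cS_1$ satisfies $\cP\cF'\Theta_*\in\cS_2$. By the second assertion of Lemma \ref{inverse}, we can add an element of $\cS_2$ to $\Psi^0+\Theta_*$ so that the residual lies in $\cS_2$. We continue with Lemma \ref{inverse} and (\ref{newton}), and obtain for every $r\ge2$
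\begin{equation}\label{Psi}
\Psi\in\Psi^0+\Theta_*+\cS_2\qquad\text{with}\qquad\cF(\Psi)\in\cS_r .
\end{equation}

From now on $\eta$ is $0$ or $N^{-K}$, and no terms are discarded. Note that $\eta e^{\gamma t}\le1/N$ on $[0,T]$. Fix $0<\epsilon<\ell-2(l+1)$, let $V_*(y)=\chi(y/(N^\epsilon L))V(y)$, and put
$$\psi^a=ae^{-iE_0t}\Psi,\qquad p^a=V_*+\cM_p|\Psi|^2,\qquad q^a=\cM_q|\Psi|^2 .$$
On $[1/\gamma,T]$ these functions solve the wave equations exactly. The residual
$$F=i\psi^a_t+\psi^a_{yy}-(p^a+q^a)\psi^a$$
has three parts. The first comes from $\cF(\Psi)\in\cS_r$. The second consists of the terms of degree greater than $J$, and carries a factor $N^{-J-1}$. The third is $(V-V_*)\psi^a$, which is smaller than every power of $1/N$. So, given $B$, we have $\sup_t\|F(t)\|_{H^1}\le N^{-B}$ if $J$ and $r$ are large enough. For large $N$ we also have
\begin{equation}\label{size}
\begin{gathered}
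|\psi^a|+N^{-1}|\psi^a_y|+N^{-2}|\psi^a_t|\le C_1\gamma N^{-1/2},\\
|p^a|+|q^a|\le N,\qquad|q^a_y|\le\gamma N^2 .
\end{gathered}
\end{equation}
Here $C_1$ is an absolute constant, because $\Psi\in\phi_0+\cS_1$ and $aL^{-1/2}=\sqrt{12}\,\gamma N^{-1/2}$.

\medskip
{\bf Step 2:} Exact solutions. Let $(\psi,p,q)$ be the smooth solution of (\ref{Z3}) which equals $(\psi^a,p^a,q^a)$ at $t=1/\gamma$. Put $v=\psi-\psi^a$, $m_1=p-p^a$, $m_2=q-q^a$, $m=m_1+m_2$ and $n=p+q$. Then
\begin{gather*}
iv_t+v_{yy}=nv+m\psi^a-F,\\
-\partial_tm_1=(\partial_t-2\partial_y)m_2=\partial_y\big(\Re(\overline{\psi^a}v)+\tfrac12|v|^2\big).
\end{gather*}
In particular $m_t=2\partial_ym_2$, and similarly $n_t=2q_y$. Define
\begin{align*}
\cE_0&=\|v_y\|^2+N^2\|v\|^2+N\|m_1\|^2+N\|m_2\|^2,\\
\cE&=\cE_0+\int n|v|^2dy+2\Re\int m\psi^a\bar v\,dy .
\end{align*}
As long as $\cE_0\le N^{-2}$ we have $\|v\|_{L^\infty}\le1/N$ and $\frac12\cE_0\le\cE\le2\cE_0$. The equation for $v$ gives
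\begin{multline*}
\frac d{dt}\Big(\|v_y\|^2+\int n|v|^2+2\Re\int m\psi^a\bar v\Big)=2\int q^a_y|v|^2-2\int m_2(|v|^2)_y\\
-4\Re\int m_2(\psi^a\bar v)_y+2\Re\int m\psi^a_t\bar v+2\Re\int F\bar v_t .
\end{multline*}
By (\ref{size}) the first four terms are $O(\gamma\cE_0)$, with an absolute constant. The last one is $O(\|F\|_{H^1}(\cE_0^{1/2}+\|F\|))$. Furthermore
\begin{align*}
\frac d{dt}N^2\|v\|^2&\le2N^2\big(\|\psi^a\|_{L^\infty}\|m\|+\|F\|\big)\|v\|,\\
\frac d{dt}N\|m_i\|^2&\le2N\|m_i\|\big(\|(\overline{\psi^a}v)_y\|+\|v\|_{L^\infty}\|v_y\|\big).
\end{align*}
Using (\ref{size}) once more we arrive at
$$\dot\cE\le C_0\gamma\cE+C_0N^2\|F\|_{H^1}^2,$$
where $C_0$ is absolute. In particular it does not depend on $J$ and $r$. Since $e^{C_0\gamma T}\le N^{C_0K}$, we may choose $B=C_0K+12$, and then $J$ and $r$. Gronwall's inequality and continuity give $\cE_0\le N^{-20}$ on $[1/\gamma,T]$.

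\medskip
{\bf Step 3:} Conclusion. Let $U_N$ and $\tilde U_N$ be the exact solutions for $\eta=0$ and $\eta=N^{-K}$, with $1/\gamma$ as the new origin of time, and let $t_N=T-1/\gamma$. The change of variables leading to (\ref{Z3}) alters Sobolev norms only by bounded factors.

At $t=1/\gamma$ we have $\|\psi^a\|_{H^s}\lesssim aN^s(\log N)^C\to0$. By Lemma \ref{mirror},
$$\|V_*\|_{H^{-1}}+N^{-1}\|V_*\|\lesssim N^{\epsilon/2}L^{-1/2}.$$
Interpolation gives $\|V_*\|_{H^l}\lesssim N^{l+1+\epsilon/2}L^{-1/2}\to0$. The $H^l$ norms of $\cM_p|\Psi|^2$ and $\cM_q|\Psi|^2$ at this time are at most
$$Ca^2\gamma^{-1}\sup_{t\le1/\gamma}\||\Psi(t)|^2\|_{H^{l+1}}\lesssim N^{l+1}L^{-1/2}\to0 .$$
So the data tend to zero in $\cH^{s,l}$. Every term in the difference of the two data contains a factor $\eta$, and $e^{\gamma t}\le e$ for $t\le1/\gamma$. The bounds defining $\cS_1$ therefore give $\|U_N(0)-\tilde U_N(0)\|_{\cH^{k,k}}\lesssim N^{k+1-K}$.

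At $t=T$, by (\ref{Psi}), the scalar product of $\phi_1$ with the difference of the two functions $\Psi$ is
$$\delta N^{-K}z(T)e^{i\Omega T}+O\big(\delta^2N^{-1}(\log N)^C\big).$$
Its modulus is comparable to $\delta/N$. We have $a\ge N^{-1/2}$, $\delta\ge N^{-1}$ and $\|\phi_1\|_{H^k}\lesssim N^k$. Together with Step 2 this gives $\|u_N(t_N)-\tilde u_N(t_N)\|_{H^{-k}}\gtrsim N^{-k-3}$. The last assertion of the theorem follows by choosing $K$ with $\vartheta(K-k-1)>k+3$.

\begin{thebibliography}{GTV1}
\bibitem[CHT]{CHT} J. Colliander, J. Holmer and N. Tzirakis: {\sl Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}. Trans. Amer. Math. Soc. 360 (2008), 4619-4638
\bibitem[GTV]{GTV} J. Ginibre, Y. Tsutsumi and G. Velo: {\sl On the Cauchy problem for the Zakharov system}. J. Funct. Anal. 151 (1997), 384-436
\bibitem[G]{G} E. Grenier: {\sl On the nonlinear instability of Euler and Prandtl equations}. Comm. Pure Appl. Math. 53 (2000), 1067-1091
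\bibitem[Gr]{Gr} F. Grube: {\sl Norm inflation for the Zakharov system}. arXiv:2203.09823
\bibitem[H]{H} J. Holmer: {\sl Local ill-posedness of the 1D Zakharov system}. Electron. J. Differential Equations 2007, no. 24
\bibitem[IKT]{IKT} A. Ionescu, C. Kenig and D. Tataru: {\sl Global well-posedness of the KP-I initial-value problem in the energy space}. Invent. Math. 173 (2008), 265-304
\bibitem[KV]{KV} R. Killip and M. Visan: {\sl KdV is well-posed in $H^{-1}$}. Ann. of Math. 190 (2019), 249-305
\bibitem[K]{K} A. Kiselev: {\sl Imbedded singular continuous spectrum for Schr\"odinger operators}. J. Amer. Math. Soc. 18 (2005), 571-603
\bibitem[KT]{KT} H. Koch and N. Tzvetkov: {\sl On the local well-posedness of the Benjamin-Ono equation in $H^s({\bf R})$}. Int. Math. Res. Not. no. 26 (2003), 1449-1464
\bibitem[M]{M} G. M\'etivier: {\sl Remarks on the well-posedness of the nonlinear Cauchy problem}. Contemp. Math. 368 (2005), 337-356
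\bibitem[P1]{P1} H. Pecher: {\sl Global well-posedness below energy space for the 1-dimensional Zakharov system}. Int. Math. Res. Not. no. 19 (2001), 1027-1056
\bibitem[P2]{P2} H. Pecher: {\sl Global solutions with infinite energy for the one-dimensional Zakharov system}. Electron. J. Differential Equations 2005, no. 41, 1-18
\bibitem[P3]{P3} H. Pecher: {\sl An improved local well-posedness result for the one-dimensional Zakharov system}. arXiv:math/0611811
\bibitem[Sa]{Sa} A. Sanwal: {\sl Local well-posedness for the Zakharov system in dimension $d\le3$}. arXiv:2103.09259
\bibitem[SS]{SS} C. Sulem and P.-L. Sulem: {\sl Quelques r\'esultats de r\'egularit\'e pour les \'equations de la turbulence de Langmuir}. C. R. Acad. Sci. Paris S\'er. A-B 289 (1979), A173-A176
\bibitem[T]{T} T. Tao: {\sl Global regularity of wave maps II. Small energy in two dimensions}. Comm. Math. Phys. 224 (2001), 443-544
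\bibitem[Z]{Z} V. E. Zakharov: {\sl Collapse of Langmuir waves}. Soviet Phys. JETP 35 (1972), 908-914
\end{thebibliography}
\end{document}
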